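\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[lined,algoruled,noend,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Deterministic Contractions of Dynamic Graphs -- with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\tO{\tilde{O}}
\def\hO{\hat{O}}
\def\eps{\varepsilon}
\def\use{\mathtt{use}}
\def\refill{\mathtt{refill}}
\def\restore{\mathtt{restore}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
A non-trivial minimum cut (NMC) sparsifier of a graph is a contraction that keeps every minimum cut with at least two vertices on each side. For a fully dynamic simple graph with $n$ vertices and minimum degree $\delta$, Henzinger, Kosinas, M\"unk, and R\"acke gave a Monte Carlo data structure that reports, upon request, an NMC sparsifier with $O(n/\delta)$ vertices and $O(n)$ edges. We achieve the same size \emph{deterministically}. Queries take $\tO(n)$ time and updates take $n^{o(1)}$ time, both in the worst case. If amortized bounds suffice, the update time is $O(\log^2 n)$. The sparsifier keeps all non-trivial cuts within a factor $2-\eps$ of the minimum. The main tool is an elementary deterministic substitute for random contractions, which needs only adjacency lists and $\tO(n)$ operations on a dynamic spanning forest.

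We give two main applications. First, the exact edge connectivity of a fully dynamic simple graph can be maintained deterministically in worst-case $\tO(n^{12/13})$ time per update. The previous deterministic bound was $n^{1+o(1)}$. Second, the maximal $k$-edge-connected subgraphs of a simple graph with $m$ edges can be computed deterministically in $\tO(m+n^2/k)$ time.\footnote{The notation $\tO$ suppresses factors polylogarithmic in $n$, and $\hO$ suppresses factors $n^{o(1)}$.}
\end{abstract}

\section{Introduction}\label{sec:intro}

Many fast algorithms for edge connectivity first shrink the graph and then solve the problem on what is left. Let $G$ be a simple graph with $n$ vertices, $m$ edges, minimum degree $\delta$, and edge connectivity $\lambda$. A cut is \emph{non-trivial} if both of its sides have at least two vertices. One can always contract $G$ to $O(n/\delta)$ vertices and $O(n)$ edges without destroying any non-trivial minimum cut~\cite{KT19,LST21,GNT20}. A contraction that keeps all these cuts is an \emph{NMC sparsifier}.

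Henzinger, Kosinas, M\"unk, and R\"acke~\cite{HKMR25} showed how to report such a sparsifier of a fully dynamic graph in time close to its size. Against an adaptive adversary, their main theorem gives worst-case $\hO(1)$ update time and $\hO(n)$ query time. With amortization, or against an oblivious adversary, it gives $\tO(1)$ and $\tO(n)$. Their construction is a reduction to dynamic minimum spanning forests. The recent randomized forest algorithm of Meierhans, Probst Gutenberg, and Yeh~\cite{MPY26} therefore extends the latter bounds to the worst case against an adaptive adversary.

All these variants are Monte Carlo, even when the forest data structure is deterministic. Each query runs the random $2$-out contractions of Ghaffari, Nowicki, and Thorup~\cite{GNT20}, and it cannot tell whether a minimum cut was lost. The known deterministic constructions are either static or polynomially slower.

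\subsection{Our Results}

We remove the randomness. In the worst-case setting our query time is $\tO(n)$, although no deterministic spanning forest data structure with polylogarithmic worst-case update time is known.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1]$. Let $G$ be a fully dynamic simple graph with $n$ vertices, current minimum degree $\delta>0$, and current edge connectivity $\lambda$. There is a \emph{deterministic} data structure that returns, upon request, a contraction of $G$ with $O(n/\delta)$ vertices and $O(n)$ edges that preserves every non-trivial cut of value at most $(2-\eps)\lambda$. Updates and queries take either
\begin{enumerate}
\item worst-case $\hO(1)$ and $\tO(n)$ time, respectively, or
\item amortized $O(\log^2 n)$ and $\tO(n)$ time, respectively.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
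\hline
Algorithm & Update & Query & Edges & Type\\ \hline\hline
Goranci et al.~\cite{GHN23} & $\tO(\delta^3)$ amortized & $\tO(m/\delta)$ & $\tO(m/\delta)$ & Det.\\ \hline
Henzinger et al.~\cite{HKMR25} & $\hO(1)$ worst-case & $\hO(n)$ & $O(n)$ & Monte Carlo\\ \hline
Henzinger et al.~\cite{HKMR25} & $O(\log^4 n)$ amortized & $\tO(n)$ & $O(n)$ & Monte Carlo\\ \hline
\cite{HKMR25} with \cite{MPY26} & $\tO(1)$ worst-case & $\tO(n)$ & $O(n)$ & Monte Carlo\\ \hline
\textbf{This paper} & $\hO(1)$ worst-case & $\tO(n)$ & $O(n)$ & Det.\\ \hline
\textbf{This paper} & $O(\log^2 n)$ amortized & $\tO(n)$ & $O(n)$ & Det.\\ \hline
\end{tabular}
\caption{\small Data structures that report an NMC sparsifier against an adaptive adversary.}\label{table}
\end{table}

Table~\ref{table} compares the bounds. One combination remains open: a deterministic data structure with \emph{worst-case} $\tO(1)$ update time and $\tO(n)$ query time. We reduce it to either of two standard open problems. It would follow from a deterministic dynamic spanning forest with worst-case $\tO(1)$ update time. It would also follow from a deterministic near-linear time static expander decomposition, since that step is the only source of the $n^{o(1)}$ factor in Case~1.

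Theorem~\ref{thm:main} lets us report a minimum cut deterministically in $\tO(n)$ time per query (Corollary~\ref{cor:mincut}). Because it also preserves near-minimum cuts, one sparsifier can serve for many updates. This gives our first application.

\begin{theorem}\label{thm:edgeconn}
The edge connectivity of a fully dynamic simple graph with $n$ vertices can be maintained deterministically in worst-case $\tO(n^{12/13})$ time per update.
\end{theorem}

Kenneth-Mordoch and Krauthgamer~\cite{KK26} obtained this bound with randomization. Their deterministic algorithm takes $n^{1+o(1)}$ worst-case or $\tO(n)$ amortized time. We use their framework and supply the deterministic sparsifier that it needs. To our knowledge, this is the first deterministic $o(n)$ bound that holds for all values of $\lambda$.

Our second application derandomizes the Monte Carlo bound of~\cite{HKMR25} for a static problem.

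\begin{theorem}\label{thm:subgraphs}
Given a simple graph with $n$ vertices and $m$ edges and an integer $1\le k\le n$, its maximal $k$-edge-connected subgraphs can be computed deterministically in $\tO(m+n^2/k)$ time.
\end{theorem}

\subsection{Related Work}

Kawarabayashi and Thorup~\cite{KT19} introduced NMC sparsifiers and built them deterministically using PageRank. Later constructions use local flows~\cite{HRW20} or expander decompositions~\cite{Sar21}. Lo, Schmidt, and Thorup~\cite{LST21} removed the logarithmic factors from the size. These algorithms read the whole graph. In the dynamic setting, Kenneth-Mordoch~\cite{Ken26} used~\cite{HKMR25} to report a minimum cut pseudo-deterministically, which still allows a small probability of error.

We borrow several ideas. Certifying connectivity by repeatedly removing forests is due to Nagamochi and Ibaraki~\cite{NI92}. Shaving loosely attached vertices off a cluster is from~\cite{KT19}, and the cuts that survive it are the friendly cuts of~\cite{AKT22}. Attaching all vertices to a few centers appears in Matula's dominating set method~\cite{Mat87} and in the randomized star contraction of Apers et al.~\cite{AEG22}. Our rounds resemble a packing of connected dominating sets~\cite{CGK14}. Finding edges between prescribed classes through a minimum spanning forest with weights $0$ and $1$ is from~\cite{HKMR25}. The dynamic cover by expanders behind Case~1 follows Bernstein et al.~\cite{BBG22} and Meierhans, Probst Gutenberg, and Saranurak~\cite{MPS25}. Our main technical contributions are Propositions~\ref{prop:tokens} and~\ref{prop:shrink}.

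\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and unweighted unless we say otherwise. For a graph $J$ and $S\subseteq V(J)$, let $\partial_J S$ be the set of edges with exactly one endpoint in $S$, and let $\vol_J(S)=\sum_{v\in S}\deg_J(v)$. The \emph{sides} of the cut are $S$ and its complement $\bar S$, and its \emph{value} is $|\partial_J S|$. We drop the subscript for the input graph $G=(V,E)$. A graph $X$ is a \emph{$\phi$-expander} if $|\partial_X S|\ge\phi\min\{\vol_X(S),\vol_X(\bar S)\}$ for all $S$. The \emph{$d$-core} of a graph is obtained by repeatedly removing a vertex of degree less than $d$.

\para{Dynamic graphs.}
A fully dynamic graph has a fixed vertex set, starts without edges, and undergoes edge insertions and deletions. We maintain its adjacency lists and degrees in $O(\log n)$ worst-case time per update. The deterministic algorithms of Holm, de Lichtenberg, and Thorup~\cite{HLT01} maintain a spanning forest in amortized $O(\log^2 n)$ time and a minimum spanning forest in amortized $O(\log^4 n)$ time. An update changes at most two forest edges. Parallel edges can be handled by subdividing them. When we create one of these structures inside a query, its amortized bound gives a worst-case bound on its total cost in that query.

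\para{Contractions of graphs.}
For a partition $P$ of $V(J)$, let $E_J(P)$ be the set of \emph{crossing} edges, whose endpoints lie in different parts. The \emph{contraction} $J/P$ is the multigraph with vertex set $P$ and edge set $E_J(P)$. To compute a partition will always mean to list its crossing edges as well. The \emph{defect} of a set $S$ in $P$ is
\[
\sum_{C\in P}\min\{|C\cap S|,\,|C\setminus S|\}.
\]
The contraction \emph{preserves} $S$ if the defect is zero. Refining $P$ never increases the defect.

\para{Relevant cuts.}
Put $\alpha=\eps/2$. Hidden constants may depend on $\alpha$. A set $S\subseteq V$ is \emph{relevant} if $|\partial S|\le2\delta$ and every vertex $v$ has at least $\alpha\deg(v)$ neighbors on its own side. A partition of $V$ is \emph{safe} if every relevant set has defect zero in it.

\begin{lemma}\label{lem:relevant}
Every non-trivial cut $S$ of value at most $(2-\eps)\lambda$ is relevant.
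\end{lemma}
\begin{proof}
We have $|\partial S|\le2\delta$ since $\lambda\le\delta$. Let $v$ have $y$ neighbors on its own side. Moving $v$ across leaves both sides nonempty, so $|\partial S|+2y-\deg(v)\ge\lambda$. Hence $2y\ge\deg(v)-(1-\eps)\lambda\ge\eps\deg(v)$.
\end{proof}

Call a part \emph{large} if it has at least $\delta/2$ vertices. The next lemma shows that we only need to control the number of edges.

\begin{lemma}\label{lem:small}
Let $P$ be a partition of $V$ with $M$ crossing edges, and let $Z$ be the set of vertices outside its large parts. Then $\vol(Z)\le4M$, $|Z|\le4M/\delta$, and $|P|\le(2n+4M)/\delta$.
\end{lemma}
\begin{proof}
As $G$ is simple, more than half of the edges at each $z\in Z$ are crossing. This gives the first two bounds. There are at most $2n/\delta$ large parts and at most $|Z|$ others.
\end{proof}

\section{Outline of Our Approach}\label{sec:outline}

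By Lemmas~\ref{lem:relevant} and~\ref{lem:small}, a query has to find a safe partition with $O(n)$ crossing edges. It accesses $G$ through the adjacency lists and through one further interface.

\subsection{Updates: Data Structures for Connectors}\label{sec:connectors}

A \emph{connector} on a ground set $U$ maintains a loopless multigraph $F$ on $U$, whose edges we call \emph{links}. It has a single operation, $\use(f)$, where $f$ is a current link. The operation may insert and delete $O(1)$ links, which it reports, and it never joins two components of $F$. The \emph{capacity} $\kappa(S)$ of $S\subseteq U$ is the maximum, over all sequences of operations, of the number of uses whose link has exactly one endpoint in $S$.

A connector on $V(J)$ is a \emph{connector for the graph $J$ with congestion $\gamma\ge1$} if the following hold.
\begin{itemize}
\item[(C1)] $\kappa(S)\le\gamma|\partial_J S|$ for all $S\subseteq V(J)$.
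\item[(C2)] After $t$ uses, at most $2t$ edges of $J$ join different components of $F$, and they can be listed in $\tO(|V(J)|+t)$ time.
\item[(C3)] $F$ always has $\tO(|V(J)|)$ links.
\end{itemize}
We work with two kinds of connectors.

\para{Forest connectors.}
Here $F$ is a dynamic spanning forest of $J$, and $\use(f)$ deletes $f$ from the forest data structure, which finds a replacement if there is one. Every edge is used at most once, and every edge between components of $F$ has been used. This is a connector for $J$ with congestion $1$.

\para{List connectors.}
Here we are given a family $\mathcal W$ of \emph{budget functions} $w\colon U\to\mathbb Z_{\ge0}$. For each $w$ we keep the elements with positive remaining budget in a doubly linked list, and consecutive elements form a link. Using such a link lowers the remaining $w$-budget of both endpoints by one. An element whose budget reaches zero is spliced out of that list. A use takes $O(1)$ time. A use across $S$ spends one unit on each side, so
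\begin{equation}\label{eq:list}
\kappa(S)\le\sum_{w\in\mathcal W}\min\{w(S),\,w(U\setminus S)\},
\end{equation}
where $w(S)$ is the sum of the initial budgets over $S$.

To obtain a list connector for $G$, we cover its edges by expanders. The following lemma is assembled from known tools in Appendix~\ref{app:cover}.

\begin{lemma}\label{lem:cover}
One can maintain deterministically, in worst-case $\hO(1)$ time per update, the adjacency lists and degrees of a family $\mathcal X$ of subgraphs of $G$ with the following properties. Each $X\in\mathcal X$ is a $\phi$-expander for a known $\phi=1/\polylog n$. Every edge of $G$ lies in at least one and at most $O(\log n)$ members. The vertex sets of all members have total size $\tO(n)$ and can be listed in $\tO(n)$ time.
\end{lemma}

\subsection{Queries: Contracting without Sampling}

Removing $2\delta+1$ spanning forests from $G$ removes all edges of every cut of value at most $2\delta$. This can take $\Theta(n\delta)$ operations, whereas we can afford only about $n/\delta$ per forest. The query has three parts.

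\para{Part 1.}
We attach the vertices to about $n/\delta$ \emph{sources} and remove forests that span only the sources. Each attachment is a walk in $G$, represented by a \emph{token}. A forest edge consists of a link and one token at each end. Tokens are never reused, so a small cut can cross only a few tokens and links. Some forest then avoids the cut altogether, and at that moment every component lies almost entirely on one side of it.

The difficulty is that we do not choose the links, and they may keep draining the same vertices. We therefore move tokens between neighbors on demand. Every adjacency list entry that we read is paid for by a token that is created or moved downward in a stack of logarithmic height. The outcome is a partition with $\tO(n)$ crossing edges in which all relevant sets have small defect.

\para{Part 2.}
We shave off the vertices with many crossing edges. This makes the partition safe.

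\para{Part 3.}
We remove the logarithmic factors from the size. Most vertices now lie in large parts, and we can afford to read all edges of the others. We cluster these by a second run of Part~1, and then merge clusters and large parts using a list connector.

\section{Analysis}\label{sec:analysis}

Our algorithms repeatedly look for a link whose endpoints lie in different components of an auxiliary dynamic graph $W$. As in~\cite{HKMR25}, we give weight $0$ to the edges of $W$ and weight $1$ to the links, and we maintain a minimum spanning forest of their union~\cite{HLT01}. Every link in this forest joins different components of $W$, and the forest contains a link whenever such a link exists. Thus the search costs amortized $\tO(1)$ time per node, per initial link, and per change to $W$ or $F$. When a connector is part of the input, the running times below do not include the time spent inside its $\use$ operations.

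\subsection{Packing Forests with a Connector}

We begin with the argument of Nagamochi and Ibaraki~\cite{NI92}, stated for connectors.

\begin{proposition}\label{prop:packing}
Given a connector on $U$ with $f$ initial links and an integer $k\ge1$, we can perform at most $(k+1)|U|$ uses, in $\tO(k|U|+f)$ time, so that every $S$ with $\kappa(S)\le k$ has defect zero in the final components of $F$.
\end{proposition}
\begin{proof}
Run $k+1$ rounds. A round starts with every element in its own class. As long as some link joins two classes, merge them and use the link. The graph $W$ has one edge for each merge of the current round. A round has fewer than $|U|$ uses. If $\kappa(S)\le k$, some round uses no link across $S$. At its end, each class lies on one side of $S$, and each component of $F$ lies inside a class. Later uses only refine the components.
\end{proof}

\subsection{Packing Small Forests with Tokens}

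The next proposition is the core of the paper. When $c$, $d$, and $s$ are all $\Theta(\delta)$, it saves a factor of almost $\delta$ over Proposition~\ref{prop:packing}, at the price of a nonzero defect.

\begin{proposition}\label{prop:tokens}
Let $J$ be a simple graph with $n_J$ vertices and minimum degree at least $d\ge24$, and let $0<s\le d\le c$. Suppose we have the adjacency lists and degrees of $J$ and a connector for $J$ with congestion $\gamma$. Put $R=\gamma^2(c/s)\,n_J\log^2 d$. With $O(R)$ uses and $\tO(R)$ time, we can compute a partition of $V(J)$ with $O(R)$ crossing edges in which every $S$ with $|\partial_J S|\le c$ has defect at most $s$.
\end{proposition}

\para{The algorithm.}
Let $b=2^\ell$ be the largest power of two with $6b\le d$. Then $b\ge4$ and $b>d/12$. Let $q=\lfloor48(\gamma+2)c/s\rfloor+1$.

Each vertex has a stack of tokens, and its \emph{height} is the size of this stack. Every token belongs to a source, and every source is located at a vertex. The sources are partitioned into \emph{classes}. The class of a vertex with a nonempty stack is the class of the source of its top token.

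Each adjacency list is read from left to right, and no entry is read twice during the entire algorithm. A vertex is \emph{retired} if fewer than $3b$ entries of its list are unread. Retired vertices can still give and receive tokens.

\begin{algorithm}[t]
\caption{\textsf{$\refill(u)$, for a vertex $u$ that is not retired and has an empty stack}}\label{alg:refill}
\DontPrintSemicolon
$A_0\leftarrow\{u\}$\;
\For{$j\leftarrow0$ \KwTo $\ell-1$}{
  read the next $3\cdot2^j$ neighbors of $u$, and call this set $N_j$\;
  \If{at least $2^j$ vertices of $N_j$ have height at least $j+2$}{
    match $2^j$ of them to the vertices of $A_j$\;
    move the top token of each of them onto the stack of its partner in $A_j$\;
    \textbf{return}\;
  }
  $A_{j+1}\leftarrow$ a set of $2^{j+1}$ vertices of $N_j$ of height at most $j+1$\;
}
open a new source at $u$, in a class of its own\;
push one new token of this source onto the stack of each vertex of $A_\ell$\;
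\end{algorithm}

Algorithm~\ref{alg:refill} supplies the tokens. It reads at most $3(2^\ell-1)<3b$ entries, so it does not run off the list. Since $J$ is simple, the sets $N_j$ have the stated sizes, are pairwise disjoint, and avoid $u$. If the test fails, more than $2^{j+1}$ vertices of $N_j$ have height at most $j+1$, so $A_{j+1}$ exists. Thus $A_j$ always consists of $2^j$ vertices of height at most $j$. Note that a call need not give a token to $u$ itself.

The procedure $\restore$ calls $\refill(u)$ as long as some non-retired vertex $u$ has an empty stack. Then, as long as some link is incident to a retired vertex, it uses that link. After $\restore$, both endpoints of every link hold a token. Algorithm~\ref{alg:main} is the whole construction.

\begin{algorithm}[t]
\caption{\textsf{Compute the partition of Proposition~\ref{prop:tokens}}}\label{alg:main}
\DontPrintSemicolon
\For{each of $q$ epochs}{
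  discard all tokens and sources, and call $\restore$\;
  \For{each of $b/4$ rounds}{
    put every source in a class of its own\;
    \While{some link $uv$ joins vertices of different classes}{
      merge the two classes\;
      pop and discard the top tokens of $u$ and $v$\;
      call $\use(uv)$, and then $\restore$\;
    }
  }
}
\textbf{return} the components of $F$\;
\end{algorithm}

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:main} performs $O(R)$ uses and takes $\tO(R)$ time.
\end{lemma}
\begin{proof}
We first count tokens. Only vertices of height at most $\ell$ receive tokens, so all heights are at most $\ell+1$. Consider any moment at which the current epoch has opened $r$ sources and created their $rb$ tokens. Each round of this epoch has made at most $r$ merges, so at most $(b/4)\cdot2r$ tokens have been popped. The other tokens are on the stacks. Hence
\[
rb\le rb/2+n_J(\ell+1).
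\]
It follows that an epoch creates at most $2n_J(\ell+1)$ tokens. Over all epochs there are $O(qn_J\ell)$ tokens, sources, and merges.

Next we count the entries read. Number the positions in a stack from the bottom, starting at $1$. A token is created at position at most $\ell+1$. A move at stage $j$ takes it from position at least $j+2$ to position at most $j+1$. So each token moves at most $\ell$ times. A call of $\refill$ that returns at stage $j$ reads fewer than $6\cdot2^j$ entries and moves $2^j$ tokens. A call that opens a source reads fewer than $3b$ entries and creates $b$ tokens. Therefore at most $6\ell+3$ entries are read per token, which is $O(qn_J\ell^2)$ in total.

A retired vertex $v$ has read more than $\deg_J(v)-3b\ge\deg_J(v)/2$ entries. By (C1) with $S=\{v\}$, links at $v$ are used at most $\gamma\deg_J(v)$ times. Thus $\restore$ performs $O(\gamma qn_J\ell^2)=O(R)$ uses in total. Every other use belongs to a merge.

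To find links between classes, let $W$ join each vertex with a nonempty stack to the source of its top token. For each merge of the current round, $W$ also joins the two sources involved. Each stack operation and each merge causes $O(1)$ changes to $W$, and each use causes $O(1)$ changes to $F$. Together with (C3), this gives the time bound.
\end{proof}

\begin{lemma}\label{lem:defect}
Every $S$ with $|\partial_J S|\le c$ has defect at most $s$ in the output of Algorithm~\ref{alg:main}.
\end{lemma}
\begin{proof}
Associate with each token a walk in $J$ from the location of its source to its current holder. A token created by $\refill(u)$ at $a$ starts with the edge $ua$. When $\refill(u)$ moves a token from $x$ to $a$, append the edges $xu$ and $ua$, omitting the latter if $a=u$. Each of these steps corresponds to an entry of the list of $u$ that was read in this call, and distinct steps correspond to distinct entries. An edge has two entries, so all walks of all epochs together traverse it at most twice.

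Call a token \emph{bad} if its final walk contains an edge of $\partial_J S$. Call a use \emph{bad} if its link has exactly one endpoint in $S$. There are at most $2c$ bad tokens and at most $\gamma c$ bad uses. Each token and each use belongs to one epoch. By the choice of $q$, some epoch has fewer than $s/48$ bad tokens and bad uses in total. Since $s/48\le d/48<b/4$, some round of this epoch pops no bad token and makes no bad use.

In that round, every merge joins the classes of two sources that are located on the same side of $S$. Hence, at the end of the round, all sources of a class are on the same side. At that time no link joins different classes. So in each component of $F$ with at least two vertices, all vertices hold a token and have the same class. A vertex that lies on the opposite side from its class has a bad top token. The defect of $S$ in the components of $F$ is therefore at most the number of bad tokens of the epoch, which is less than $s$. Later uses only refine the components.
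\end{proof}

Proposition~\ref{prop:tokens} follows from these two lemmas and (C2).

\subsection{Making the Partition Safe}

\begin{lemma}\label{lem:shave}
Let $P$ be a partition of $V$ with $M$ crossing edges in which every relevant set has defect at most $\alpha\delta/2$. In $O(n+M)$ time we can compute a safe partition with $O(M)$ crossing edges.
\end{lemma}
\begin{proof}
Call $v$ \emph{loose} if at least $\alpha\deg(v)/2$ of its edges are in $E(P)$. Turn all loose vertices into singletons. Their total degree is at most $4M/\alpha$, which bounds both the number of new crossing edges and the time to list them.

Let $S$ be relevant and $C\in P$. Replacing $S$ by $\bar S$ if necessary, assume $|C\cap S|\le\alpha\delta/2$. A vertex $v\in C\cap S$ that is not loose would have fewer than $\alpha\deg(v)/2+\alpha\delta/2\le\alpha\deg(v)$ neighbors in $S$, which is impossible. So what remains of $C$ lies in $\bar S$.
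\end{proof}

\subsection{Removing the Logarithmic Factors}

\begin{proposition}\label{prop:shrink}
There are constants $c_1$ and $\delta_0$, depending only on $\alpha$, with the following property. If $\delta\ge\delta_0$, then from a safe partition $P$ with $M$ crossing edges we can compute, in $\tO(n+M)$ time, a safe partition $P'$ with at most $c_1n+M/2$ crossing edges.
\end{proposition}
\begin{proof}
Let $d=\lceil\sqrt\delta\,\rceil$, and let $\delta_0$ be large enough that $24\le d\le\alpha\delta$. Let $Z$ be as in Lemma~\ref{lem:small}. We read all edges incident to $Z$ in $O(M)$ time.

\para{Clustering $Z$.}
Let $J$ be the $d$-core of $G[Z]$. Build a forest connector for $J$ and apply Proposition~\ref{prop:tokens} with $c=2\delta$ and $s=d/2$, obtaining a partition $Q$. Let $J'$ be the $d$-core of $J-E_J(Q)$. The \emph{clusters} are the nonempty intersections of the parts of $Q$ with $V(J')$. Every edge of $J'$ lies inside a cluster, so every cluster has more than $d$ vertices. Put $E_0=E(G[Z])\setminus E(J')$. The two core computations together remove at most $d|Z|$ edges. Therefore
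\[
|E_0|=O\big(d|Z|+(\delta/d)|Z|\log^2 d\big)=O\big(M\log^2\delta/\sqrt\delta\big).
\]

Let $T$ be the set whose elements are the large parts of $P$ and the clusters. Then $|T|\le2n/\delta+|Z|/d$. A relevant set $S$ assigns a side to each element of $T$, as follows. A large part lies entirely on one side, because $P$ is safe. A cluster has at most $d/2$ vertices on one of the sides. We call these vertices \emph{stray} and assign the cluster to the other side. Let $S^*\subseteq T$ consist of the elements assigned to $S$. Since $J'$ is simple,
\begin{equation}\label{eq:stray}
\text{a stray vertex has fewer than $d/2$ neighbors in $J'$ on its own side.}
\end{equation}

\para{Merging the elements of $T$.}
Define a list connector on $T$ with the following budget functions.
\begin{itemize}
\item For each edge $e$ between two different large parts, $w_e$ has value $1$ on these two parts.
\item For each $z\in Z$ and each large part $B$, $w_z(B)$ is the number of edges from $z$ to $B$. If $z$ lies in a cluster $Y$, then $w_z(Y)=\deg_{J'}(z)$.
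\end{itemize}
All other values are zero. Each value counts a specific set of edges of $G$. There are $O(M)$ links, and $w_z(T)$ is the number of edges at $z$ that are not in $E_0$.

We claim that $\kappa(S^*)\le4\delta$ for every relevant $S$. In~\eqref{eq:list}, bound the term of $w_z$ by its total on the side opposite to $z$. The functions $w_e$ and the values $w_z(B)$ then contribute at most one for each edge of $\partial S$ that has an endpoint in a large part. The values $w_z(Y)$ contribute $\deg_{J'}(z)$ for each stray $z$. By~\eqref{eq:stray}, this is at most twice the number of edges of $E(J')\cap\partial S$ at $z$. Every such edge has exactly one stray endpoint. Hence $\kappa(S^*)\le2|\partial S|\le4\delta$.

Apply Proposition~\ref{prop:packing} with $k=4\delta$. It makes $t\le(4\delta+1)|T|=O(n+M/\sqrt\delta)$ uses. Afterwards, for every relevant $S$, all elements of a component $K\subseteq T$ are assigned to the same side.

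\para{The new partition.}
Call $z\in Z$ \emph{settled} if the total remaining budget of $w_z$ exceeds $(1-\alpha/2)\deg(z)$. Its list is then nonempty and lies in a single component $K(z)$. For each component $K$, form one part of $P'$ from the large parts in $K$ and the settled vertices $z$ with $K(z)=K$, omitting empty parts. The unsettled vertices of $Z$ become singletons.

To see that $P'$ is safe, let $S$ be relevant and suppose that a settled $z$ lies on the side opposite to $K(z)$. The values of $w_z$ on the elements still in its list count more than $(1-\alpha/2)\deg(z)$ edges at $z$. Those that lead to large parts are all in $\partial S$. If the cluster of $z$ is in the list, then $z$ is stray, and by~\eqref{eq:stray} fewer than $d/2$ of its edges in $J'$ avoid $\partial S$. So $z$ has fewer than $\alpha\deg(z)/2+d/2\le\alpha\deg(z)$ neighbors on its own side, a contradiction.

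It remains to count the crossing edges. The uses spend $2t$ units of budget in total. For an unsettled $z$, its edges in $E_0$ and the units spent from $w_z$ number at least $\alpha\deg(z)/2$. Thus the unsettled vertices have total degree at most $4(|E_0|+t)/\alpha$. Now consider an edge $e\in E(P')\setminus E_0$ with no unsettled endpoint.
\begin{itemize}
\item If $e$ joins two large parts, then $w_e$ is exhausted.
\item If $e$ joins a settled $z$ to a large part $B$, then $B\notin K(z)$, so $w_z(B)$ is exhausted.
\item If $e=zz'$ is an edge of $J'$ in a cluster $Y$, then $K(z)\ne K(z')$, so $w_z(Y)$ or $w_{z'}(Y)$ is exhausted.
\end{itemize}
In each case $e$ is counted by an exhausted budget, so there are at most $2t$ such edges. Altogether,
\[
|E(P')|=O(|E_0|+t)\le c_1\big(n+M\log^2\delta/\sqrt\delta\big)
\]
for a constant $c_1$ that depends only on $\alpha$. This is at most $c_1n+M/2$ if $\delta_0$ is large enough. Every edge of $E(P')$ is in $E(P)$ or is incident to $Z$, so we can list $E(P')$. Each step takes $\tO(n+M)$ time, including the work of the two connectors.
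\end{proof}

\subsection{Constructing an NMC Sparsifier}

\begin{theorem}\label{thm:construct}
Let $G$ be a simple graph with $n$ vertices and minimum degree $\delta>0$. Suppose we have its adjacency lists and degrees and a connector for $G$ with congestion $\gamma=\tO(1)$. With $\tO(n)$ uses and $\tO(n)$ time, we can deterministically compute a contraction with $O(n/\delta)$ vertices and $O(n)$ edges that preserves every non-trivial cut of value at most $(2-\eps)\lambda$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:relevant} and~\ref{lem:small}, it suffices to find a safe partition with $O(n)$ crossing edges.

Suppose that $\delta\ge\delta_0$. Apply Proposition~\ref{prop:tokens} to $G$ with $d=\delta$, $c=2\delta$, and $s=\alpha\delta/2$, and then apply Lemma~\ref{lem:shave}. This gives a safe partition with $\tO(n)$ crossing edges. Now apply Proposition~\ref{prop:shrink} $\lceil2\log_2n\rceil$ times. Each application takes $\tO(n)$ time, and at most $2c_1n+1$ crossing edges remain.

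Suppose that $\delta<\delta_0$. Apply Proposition~\ref{prop:packing} with $k=\lceil2\gamma\delta\rceil=\tO(1)$. By (C1) and (C2), this gives a contraction $H$ with $\tO(n)$ edges that preserves all cuts of value at most $2\delta$. Build a forest connector for $H$ and apply Proposition~\ref{prop:packing} to it with $k=2\delta$. The resulting contraction still preserves these cuts, and it has at most $(2\delta+1)n=O(n)$ edges.
\end{proof}

\subsection{Fully Dynamic Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Case~1, maintain the family $\mathcal X$ of Lemma~\ref{lem:cover}. At a query, build the list connector on $V$ with the budget functions $\deg_X$ for $X\in\mathcal X$. This takes $\tO(n)$ time and gives (C3). By~\eqref{eq:list},
\[
\kappa(S)\le\sum_{X\in\mathcal X}\frac{|E(X)\cap\partial S|}{\phi}=O\Big(\frac{\log n}{\phi}\Big)\cdot|\partial S|,
\]
so (C1) holds with $\gamma=\tO(1)$. If an edge of $X$ joins different components of $F$, then the $X$-budget of one of its endpoints is exhausted. After $t$ uses, the exhausted budgets sum to at most $2t$. Scanning the corresponding adjacency lists therefore gives (C2). Now apply Theorem~\ref{thm:construct}. A use takes constant time and leaves $\mathcal X$ unchanged, so the query takes worst-case $\tO(n)$ time.

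For Case~2, maintain a spanning forest of $G$ with the algorithm of~\cite{HLT01}. At a query, apply Theorem~\ref{thm:construct} with the corresponding forest connector, and then reinsert the used edges. This costs $\tO(n)$ forest updates and $\tO(n)$ further time.
\end{proof}

The proof of Case~2 works with any spanning forest data structure that tolerates adaptive updates and changes $O(1)$ forest edges per update. If it takes time $U_{\mathrm{SF}}$ per update, we obtain update time $U_{\mathrm{SF}}+O(\log n)$ and query time $\tO(nU_{\mathrm{SF}})$, and we add no randomness. In particular, using~\cite{MPY26} recovers the randomized worst-case bounds of Table~\ref{table}.

\section{Applications}\label{sec:applications}

\subsection{Minimum Cuts in Dynamic Graphs}

\begin{corollary}\label{cor:mincut}
In both cases of Theorem~\ref{thm:main}, a minimum cut of $G$ can be reported deterministically within the same time bounds.
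\end{corollary}
\begin{proof}
If $\delta=0$, report an isolated vertex. Otherwise compute the sparsifier. If it has at least two vertices, find a minimum cut of it with the deterministic near-linear time algorithm for weighted graphs of Henzinger, Li, Rao, and Wang~\cite{HLRW24}. Report this cut if its value is less than $\delta$. In all other cases, report a vertex of minimum degree.
\end{proof}

For Theorem~\ref{thm:edgeconn} we follow~\cite{KK26}. We need two known deterministic data structures.
\begin{itemize}
\item[(D1)] For any integer $\Delta\ge1$, the value $\min\{\lambda,\Delta\}$ of a fully dynamic simple graph can be maintained in worst-case $\tO(\sqrt n\,\Delta^{5.5})$ time per update. This is the algorithm of de Vos and Christiansen~\cite{dVC25}, run on a dynamic packing of $\Delta$ forests; see~\cite[Section~2.1]{KK26}.
\item[(D2)] There is a constant $c_0>0$ with the following property~\cite[Theorem~2.1]{KK26}. A connected multigraph $H_0$ with $N$ vertices and $M$ edges can be preprocessed in $\tO(M)$ time. During the next $c_0\lambda(H_0)$ edge insertions and deletions, an update then takes $\tO(1)$ time and a query for the edge connectivity takes $\tO(N)$ time.
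\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:edgeconn}]
Let $\Delta=\lceil n^{1/13}\rceil$ and $L=\lfloor\min\{1/16,c_0/4\}\cdot\Delta\rfloor$. We may assume that $n$ is large enough that $L\ge1$. Run (D1) throughout, and keep the degrees in a heap. This gives the answer whenever $\lambda<\Delta$, and it tells us when $\lambda\ge\Delta$.

Divide the updates into phases of length $L$. Let $G_0$ be the graph at the start of a phase, with edge connectivity $\lambda_0$. Spread the following work evenly over the phase. First pass the updates of the previous phase to the data structure of Theorem~\ref{thm:main}, Case~1, with $\eps=1/2$, so that it represents $G_0$. If $\lambda_0\ge\Delta/2$, request a sparsifier $H_0=G_0/P$ and build (D2) on it. This costs $\hO(1)+\tO(n/\Delta)$ time per update.

At the end of the phase, pass its $L$ updates to (D2) in $\tO(\Delta)$ time, ignoring edges inside a part of $P$. Keep (D2) up to date during the next phase. It then represents $G/P$ for the current graph $G$. It receives at most $2L\le c_0\Delta/2\le c_0\lambda(H_0)$ updates, as required. If $|P|=1$, we skip (D2) and put $\lambda(G/P)=\infty$.

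Suppose that $\lambda\ge\Delta$ at some time. This cannot happen in the first phase, so let $G_0$ refer to the preceding phase. Then $\lambda_0\ge\Delta-2L\ge\Delta/2$, so $P$ was computed. Every non-trivial minimum cut $S$ of $G$ satisfies
\[
|\partial_{G_0}S|\le\lambda+2L\le\lambda_0+4L\le\tfrac32\lambda_0,
\]
and so it has defect zero in $P$. Hence $\lambda=\min\{\delta,\lambda(G/P)\}$. Since $G_0$ has minimum degree at least $\Delta/2$, we have $|P|=O(n/\Delta)$, and (D2) returns $\lambda(G/P)$ in $\tO(n/\Delta)$ time. The total time per update is $\tO(\sqrt n\,\Delta^{5.5}+n/\Delta)=\tO(n^{12/13})$.
\end{proof}

\subsection{Computing the Maximal $k$-Edge-Connected Subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm:subgraphs}]
We use the cut removal scheme of~\cite{HKMR25}. Insert $G$ into the spanning forest data structure of~\cite{HLT01}. Whenever a vertex has degree less than $k$, delete its edges and report it as a singleton. Process each remaining component $C$ as follows. Compute a minimum cut of $C$ as in Corollary~\ref{cor:mincut}, using Theorem~\ref{thm:construct} with the forest connector restricted to the tree of $C$, and then reinsert the used edges. If the cut has value at least $k$, report $C$. Otherwise delete its edges, remove the vertices of degree less than $k$ as before, and process the new components. No deleted edge lies in a $k$-edge-connected subgraph, so the output is correct.

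Processing $C$ and listing its new components takes $\tO(|C|)$ amortized time, apart from the permanent deletions, which cost $\tO(m)$ overall. In a simple graph of minimum degree at least $k$, a set of $x$ vertices with $1\le x\le k$ has at least $x(k-x+1)\ge k$ outgoing edges. So both sides of every removed cut have more than $k$ vertices. Each vertex therefore lies in at most $n/k+1$ processed components, and the total time is $\tO(m+n^2/k)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKT22} A. Abboud, R. Krauthgamer, and O. Trabelsi. Friendly cut sparsifiers and faster Gomory--Hu trees. In \emph{SODA}, 2022.

\bibitem{AEG22} S. Apers, Y. Efron, P. Gawrychowski, T. Lee, S. Mukhopadhyay, and D. Nanongkai. Cut query algorithms with star contraction. In \emph{FOCS}, 2022.

\bibitem{BBG22} A. Bernstein, J. van den Brand, M. Probst Gutenberg, D. Nanongkai, T. Saranurak, A. Sidford, and H. Sun. Fully-dynamic graph sparsifiers against an adaptive adversary. In \emph{ICALP}, 2022.

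\bibitem{CGK14} K. Censor-Hillel, M. Ghaffari, and F. Kuhn. A new perspective on vertex connectivity. In \emph{SODA}, 2014.

\bibitem{Chu23} J. Chuzhoy. A distanced matching game, decremental APSP in expanders, and faster deterministic algorithms for graph cut problems. In \emph{SODA}, 2023. arXiv:2211.10556.

\bibitem{dVC25} T. de Vos and A. B. G. Christiansen. Tree-packing revisited: Faster fully dynamic min-cut and arboricity. In \emph{SODA}, 2025.

\bibitem{GLN19} Y. Gao, J. Li, D. Nanongkai, R. Peng, T. Saranurak, and S. Yingchareonthawornchai. Deterministic graph cuts in subquadratic time: Sparse, balanced, and $k$-vertex. arXiv:1910.07950, 2019.

\bibitem{GNT20} M. Ghaffari, K. Nowicki, and M. Thorup. Faster algorithms for edge connectivity via random 2-out contractions. In \emph{SODA}, 2020.

\bibitem{GHN23} G. Goranci, M. Henzinger, D. Nanongkai, T. Saranurak, M. Thorup, and C. Wulff-Nilsen. Fully dynamic exact edge connectivity in sublinear time. In \emph{SODA}, 2023.

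\bibitem{HKMR25} M. Henzinger, E. Kosinas, R. M\"unk, and H. R\"acke. Efficient contractions of dynamic graphs -- with applications. arXiv:2509.05157, 2025.

\bibitem{HLRW24} M. Henzinger, J. Li, S. Rao, and D. Wang. Deterministic near-linear time minimum cut in weighted graphs. In \emph{SODA}, 2024.

\bibitem{HRW20} M. Henzinger, S. Rao, and D. Wang. Local flow partitioning for faster edge connectivity. \emph{SIAM J. Comput.}, 49(1), 2020.

\bibitem{HLT01} J. Holm, K. de Lichtenberg, and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 48(4), 2001.

\bibitem{KT19} K. Kawarabayashi and M. Thorup. Deterministic edge connectivity in near-linear time. \emph{J. ACM}, 66(1), 2019.

\bibitem{Ken26} Y. Kenneth-Mordoch. Faster pseudo-deterministic minimum cut. arXiv:2602.14550, 2026.

\bibitem{KK26} Y. Kenneth-Mordoch and R. Krauthgamer. Fully dynamic edge connectivity in $\tO(n^{12/13})$ time. arXiv:2607.10689, 2026.

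\bibitem{LST21} O.-H. S. Lo, J. M. Schmidt, and M. Thorup. Compact cactus representations of all non-trivial min-cuts. \emph{Discrete Appl. Math.}, 303, 2021.

\bibitem{Mat87} D. W. Matula. Determining edge connectivity in $O(nm)$. In \emph{FOCS}, 1987.

\bibitem{MPS25} S. Meierhans, M. Probst Gutenberg, and T. Saranurak. Expander pruning with polylogarithmic worst-case recourse and update time. arXiv:2504.00544, 2025.

\bibitem{MPY26} S. Meierhans, M. Probst Gutenberg, and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.

\bibitem{NI92} H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

\bibitem{Sar21} T. Saranurak. A simple deterministic algorithm for edge connectivity. In \emph{SOSA}, 2021.

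\end{thebibliography}

\appendix

\section{Covering a Dynamic Graph by Expanders}\label{app:cover}

We prove Lemma~\ref{lem:cover} by rebuilding in the background, in the manner of~\cite{BBG22,MPS25}. In this appendix, an \emph{expander} is a $\phi$-expander with $\phi=1/\polylog n$. The polylogarithm worsens only a constant number of times. We use three deterministic tools.
\begin{itemize}
\item \emph{Decomposition}~\cite[Theorem~2.10]{Chu23}. The non-isolated vertices of an $m$-edge graph can be partitioned in $m^{1+o(1)}$ time so that every part induces an expander and at most $m/2$ edges are crossing.
\item \emph{Splitting}~\cite[Appendix~C]{GLN19}. Replace each vertex of an expander $X$ by a graph of constant degree and constant conductance that has one node for each incident edge. Attach each edge of $X$ to its two nodes. This takes linear time, and the result is an expander.
\item \emph{Pruning}~\cite[Theorem~1.3]{MPS25}. An $m$-edge expander can undergo up to $m/\polylog n$ edge deletions with the following guarantee. Each deletion takes worst-case $\tO(1)$ time and adds $\tO(1)$ vertices to a pruned set, and the unpruned vertices always induce an expander. We allow $\tO(m)$ time for initialization.
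\end{itemize}

\begin{lemma}\label{lem:prune}
Let $X$ be an expander. After $\tO(|E(X)|)$ preprocessing time, we can maintain a shrinking set of \emph{live} edges, initially $E(X)$, under any number of deletions of live edges. A deletion takes worst-case $\tO(1)$ time and \emph{releases} $\tO(1)$ edges of $X$. At all times the live edges form an expander, no deleted edge is live, and every edge that is not live has been released.
\end{lemma}
\begin{proof}
Run pruning on the split graph of $X$. An edge of $X$ is live until it is deleted or one of its two nodes is pruned, and at that point we release it. A pruned node affects only one edge of $X$. For $S\subseteq V(X)$, let $S'$ be the set of unpruned nodes of the vertices in $S$. In the pruned split graph, the edges leaving $S'$ are exactly the live edges leaving $S$. The volume of $S'$ in that graph is at least the live volume of $S$, and likewise for the complement. So the live edges form an expander.

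Choose an integer $\rho=\tO(1)$ such that pruning supports $k=\lfloor|E(X)|/\rho\rfloor$ deletions. At each deletion, also release the next $\rho$ edges in a fixed order of $E(X)$. These edges may stay live. At deletion number $k+1$, all edges have been released. We then stop pruning and set a flag which declares that no edge is live.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Step $t$ applies the $t$-th update to $G$ and then does the work below. We keep a \emph{log} of edges. An edge is logged when it is inserted, and whenever it is released while present in $G$. We also keep the edges of $G$ in a queue, with new edges at the back. Each step logs the front edge and moves it to the back. Thus every edge of $G$ has been logged within the last $n^2$ steps.

For each level $1\le i\le\lceil2\log_2n\rceil$ and each interval of steps $I=(z-2^i,z]$, where $z$ is a positive multiple of $2^i$, we create a \emph{block}. It goes through three stages.
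\begin{enumerate}
\item During the $2^{i-1}$ steps after $z$, take the set of edges logged in $I$. Apply decomposition to it, and repeat on the crossing edges until none remain. This partitions the set into expanders with $O(n\log n)$ vertices in total. Initialize Lemma~\ref{lem:prune} on each of them. Spread this work evenly over the stage.
\item During the next $2^{i-1}$ steps, replay the updates $z-2^i+1,\dots,z+2^i$, four per step. Replaying a deletion deletes the edge from its expander in the block, if it is live there. Replaying an insertion does nothing. No update is needed before it occurs, because $z-2^i+4j\le z+2^{i-1}+j$ for $j\le2^{i-1}$.
\item From the end of step $z+2^i$ to the end of step $z+2^{i+2}$, the block is \emph{ready}, and it replays each new update at once. Afterwards it is dropped.
\end{enumerate}
At any time only $O(1)$ blocks per level are in one of these stages. Each step therefore replays $O(\log n)$ updates and logs $\tO(1)$ edges. So a block of level $i$ has $\tO(2^i)$ edges. Suppose that decomposition takes time at most $\theta\ge1$ per edge on graphs with at most $n^2$ edges. Then the first stage costs $\tO(\theta)$ per step, and the worst-case update time is $\tO(\theta)$. By~\cite{Chu23} we may take $\theta=n^{o(1)}$.

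Let $\mathcal X$ consist of the expanders formed by the live edges of the ready blocks. Add a single-edge member for each edge of $G$ that was logged in the last four steps. The bounds on the total number of vertices, on the time to list them, and on the number of members containing an edge follow.

Every member is a subgraph of $G$. Indeed, an edge of a block was present when it was logged. If it is absent now, it has been deleted since then, and a ready block has replayed that deletion.

Finally, let $e$ be an edge of $G$ after step $t$, and let $\tau$ be the last step that logged it. Since insertions are logged, $e$ has been present ever since. If $t-\tau\le3$, then $e$ forms a member of $\mathcal X$. Otherwise there is a level $i$ with $2^{i+1}\le t-\tau<2^{i+2}$. Take the block of this level with $\tau\in(z-2^i,z]$. It contains $e$, and it is ready because $z+2^i\le t\le z+2^{i+2}$. If $e$ were not live in this block, it would have been released after step $z\ge\tau$, and thus logged again. This contradicts the choice of $\tau$, so $e$ lies in a member of $\mathcal X$.
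\end{proof}

\end{document}
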